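# Constrained quantum annealing of graph coloring in polylogarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove performance guarantees for constrained quantum annealing of graph coloring with the fully connected $XY$ driver. They hold for every graph with $N$ nodes, $M$ edges and maximum degree $\Delta$ when the number of colors is $q\ge10^4\Delta$. A logistic schedule of duration $T$ fails with probability $O(qMe^{-\sqrt{2\pi T}})$, so a time $O(\log^2 qM)$ suffices to find a proper coloring. The linear schedule fails with probability $O(qM/T^2)$, and this order is attained. At annealing parameter $s$, the energy gap lies between $\frac25q(1-s)$ and $2q(1-s)$ for every system size. Such a gap requires a number of colors linear in the degree: for large $\Delta$, it can fall to order $1/N$ at any fixed ratio $q/\Delta<1+\sqrt2$.

## I. Introduction

Quantum annealing (QA) [1,2] searches for a minimum of a problem Hamiltonian $H_{\rm p}$ by evolving the ground state of a driving Hamiltonian $H_{\rm d}$ under

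$$H(s)=sH_{\rm p}+(1-s)H_{\rm d},\tag{1}$$

while $s(t)$ rises from 0 to 1. The adiabatic theorem guarantees success when the annealing time is long compared with an inverse power of the smallest gap. For a many-body problem this gap is rarely known, and it vanishes at $s=1$ whenever there are several solutions.

In constrained quantum annealing (CQA), the driver conserves the constraints, so no penalty terms are needed [3,4]. Kudo [5] applied CQA to graph coloring and simulated four-coloring of six-node graphs. The residual energy decayed as the inverse square of the annealing time, and the degeneracy of the solutions was observed to help, because low excited states merge into the ground level. Later work treated localization [6], $XY$ mixers in variational and feedback algorithms [7,8], and the sampling of degenerate solutions [9]. Its evidence on performance comes from small systems or from perturbation theory at fixed size. For random graphs in the glassy regime, the cavity method predicts that QA fails [10]. To our knowledge, no polynomial bound on the annealing time has been proved for CQA of general bounded-degree graphs.

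The standard rigorous tools do not give such a bound. Stability theorems for the gap [11,12] require $H_{\rm p}$ to be weak relative to the driver, which is true only early in the process. Many-body adiabatic theorems [13] and polylogarithmic state-preparation schemes [14] assume a lattice geometry and a gap that stays open.

In this paper, we bound the failure probability of the real-time evolution for graphs of any size with $q\ge10^4\Delta$. We prove inverse-square laws for both schedules of Ref. [5], and we show that a logistic schedule succeeds in polylogarithmic time. We also determine the gap within a factor of five and show that $q$ must be linear in $\Delta$ for this to be possible. The constant $10^4$ is not optimized, and the small instances of Ref. [5] are not covered. Greedy coloring is efficient in our regime, so the results are guarantees for the annealer and not a quantum speedup.

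The proofs combine two known ideas. One is the tree-graph identity of Penrose [15], which Sokal used to bound chromatic roots linearly in the degree [16]. The other is the deformation of time into the complex plane [17], which has been combined with cluster expansions for weakly perturbed fermions [18]. The new ingredient is an expansion that converges for couplings of arbitrary strength, including imaginary ones. It lets us follow the evolution to its degenerate endpoint without an adiabatic theorem.

Section II defines the model and constructs the expansion. Section III states the dependence on the annealing time, and Sec. IV derives it. The gap is analyzed in Sec. V, and Sec. VI concludes.

## II. Models and methods

Let $G=(V,E)$ have $N$ nodes, $M$ edges and maximum degree $\Delta\ge1$. Node $i$ carries $q$ spins, exactly one of which is up and marks its color $c_i$. In units $\hbar=J=1$, the model of Ref. [5] with the fully connected driver is

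$$H_{\rm p}=\sum_{(ij)\in E}\sum_k\sigma^z_{i,k}\sigma^z_{j,k},\qquad
H_{\rm d}=-\sum_i\sum_{k<l}\left(\sigma^x_{i,k}\sigma^x_{i,l}+\sigma^y_{i,k}\sigma^y_{i,l}\right).\tag{2}$$

Let $P_i$ project node $i$ onto the uniform superposition of its colors, and let $\delta_e$ be the indicator that edge $e$ is monochromatic. Define

$$K=\sum_i(1-P_i),\qquad D=\sum_e\delta_e .$$

On the constrained subspace, $H_{\rm p}=4D$ and $H_{\rm d}=2qK$ up to constants. Dropping these constants,

$$H(s)=2q(1-s)(K+\beta D),\qquad \beta=\frac2q\,\frac{s}{1-s}.\tag{3}$$

The initial state $u$ is the uniform superposition of all colorings and satisfies $Ku=0$. The success probability $P_{\rm suc}$ is the probability of $D=0$ in the final state, and the residual energy is $E_{\rm res}=4\langle D\rangle$.

Until the end of Sec. IV we assume $d:=q/10^4\ge\Delta$. The letter $C$ denotes absolute constants.

**Path integral.** Regard states as functions of the coloring, with the uniform average as inner product, so that $u=1$. Then $-K$ generates the process $c(y)$ in which each node receives a fresh uniform color at the points of a rate-one Poisson process. Let $b$ be a bounded complex function on $[0,L]$ with

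$$\operatorname{Re}b\ge-2/q.\tag{4}$$

The Feynman–Kac formula gives

$$Z=\langle u|\,\mathrm T e^{-\int_0^L[K+b(y)D]dy}\,|u\rangle=\mathbb E\,e^{-\int_0^Lb(y)D(c(y))dy},\tag{5}$$

where $\mathrm T$ denotes time ordering. We allow two kinds of insertions in $Z$:

- factors $1-\lambda\delta_e$, with $0\le\lambda\le1$, at finitely many times;
- projectors that forbid one color per node at $y=0$, at $y=L$, or at both.

The Poisson points cut each line $\{i\}\times[0,L]$ into closed *segments* $I$, which have lengths $|I|$ and independent uniform colors $c_I$. A *link* $IJ$ is a pair of segments that lie on neighboring nodes and overlap in time. The integrand of Eq. (5) is $\prod_Ih_I\prod_{IJ}(1+f_{IJ})$. Here $h_I\in\{0,1\}$ excludes at most two colors, and

$$f_{IJ}=(m_{IJ}-1)\,\mathbf 1[c_I=c_J].$$

The number $m_{IJ}$ is $e^{-\int_{I\cap J}b}$ times any inserted factors $1-\lambda$ on that link. Hence $|m_{IJ}|\le e^{2|I\cap J|/q}$.

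Expand the product over links, and average over colors with the segments fixed. The result is a sum, over families of disjoint sets $Y$ of segments, of $\prod_Y v(Y)$. A single segment has $v(\{I\})=\mathbb Eh_I-1$, of modulus at most $2/q$. For larger $Y$, the weight $v(Y)$ is the color average of $\prod_{I\in Y}h_I$ times the sum of $\prod f_{IJ}$ over connected graphs of links on $Y$.

Fix any order of the links. The Penrose identity [15,16] rewrites this sum over connected graphs as

$$\sum_{t}\ \prod_{IJ\in t}f_{IJ}\prod_{IJ\in\mathrm{ext}(t)}(1+f_{IJ}).\tag{6}$$

Here $t$ runs over spanning trees of $Y$. The set $\mathrm{ext}(t)$ consists of the other links that come later than every link on the tree path between their ends.

A tree is monochromatic with probability $q^{-|t|}$. Also $\sum_{IJ}|I\cap J|\le\Delta\ell(Y)/2$, where $\ell$ denotes total length. Therefore

$$|v(Y)|\le e^{\Delta\ell(Y)/q}\sum_t(2/q)^{|t|}.\tag{7}$$

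**Polymers.** Sets that contain consecutive segments of one node share a Poisson point and are not independent. We merge such sets repeatedly and call each resulting union $X$ a *polymer*. Its weight $w(X)$ is the sum of $\prod v(Y)$ over the partitions of $X$ that merge into $X$.

A *run* of $X$ is a maximal sequence of consecutive segments on one node. Write $n$, $r$ and $\ell$ for the number of segments, the number of runs and the total length of $X$.

Distinct polymers occupy disjoint closed sets, on which the Poisson processes are independent. Thus

$$Z=\sum_{k\ge0}\frac1{k!}\int\mathbf 1[X_1,\dots,X_k\text{ disjoint}]\prod_{j=1}^k d\mu(X_j),\qquad d\mu=w(X)e^{-\ell}dX.\tag{8}$$

The measure $dX$ sums over nodes and integrates once over each distinct endpoint in $(0,L)$. An endpoint at $0$ or $L$ has unit weight. We use $dI$ in the same way for one segment.

By Eq. (7),

$$|w(X)|\le e^{\Delta\ell/q}\sum_F(2/q)^{|F|+\mathrm{iso}(F)}.$$

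The sum is over forests $F$ of links that connect all runs of $X$, and $\mathrm{iso}(F)$ counts the segments that $F$ leaves isolated. Since $|F|+\mathrm{iso}(F)\ge n/2$ and $2/q=50^{-2}/(2d)$, each term is at most $50^{-n}(2d)^{-|F|}$.

Every such $F$ contains a subset $\mathcal T$ that is a spanning tree on the runs. Moreover, $X$ has at most $dn$ links, as one sees by assigning each link to the segment that starts later. Summing over $F\setminus\mathcal T$ therefore costs at most $(1+1/2d)^{dn}\le e^{n/2}$. We obtain $|\mu|\le\nu$, where

$$d\nu=\left(\frac{e^{1/2}}{50}\right)^{n}e^{-0.9999\,\ell}\sum_{\mathcal T}(2d)^{-|\mathcal T|}\,dX.\tag{9}$$

This majorant does not depend on $b$ or on the insertions.

**Lemma 1.** *Put $a(X)=r/3+\ell/6$ and $\xi(X)=(r+\ell)/5$. The integral of $e^{a+\xi}d\nu$ over the polymers containing a given segment $I$ is at most $\frac1{12}e^{-|I|/2}dI$.*

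*Proof.* The integral of $e^{-|J|/2}$ over segments with one given endpoint is at most 2, including the case in which $J$ reaches the boundary. A segment that meets a time interval of length $x$ either covers its left end or starts inside it. So, on any one node,

$$\int_{J\text{ meets the interval}}e^{-|J|/2}dJ\le4+2x.\tag{10}$$

Root $\mathcal T$ at the run containing $I$ and use induction on its depth, ignoring disjointness between subtrees. The subtrees attached to a segment $I'$ of the root run form an unordered set. Each enters through a link of weight $1/2d$ on one of at most $d$ neighboring nodes. By the induction hypothesis and Eq. (10), together they contribute at most

$$\exp\left[\tfrac12\cdot\tfrac1{12}(4+2|I'|)\right]=e^{1/6+|I'|/12}.$$

Each segment of the root run then has weight at most

$$\frac{e^{2/3}}{50}\,e^{-(0.9999-1/6-1/5-1/12)|I'|}\le0.04\,e^{-|I'|/2}.$$

Extending the run from $I$ gives a factor at most $\sum_k0.08^k=1/0.92$ on each side. The run itself carries $e^{1/3+1/5}$. Since $0.04\,e^{8/15}/0.92^2<0.081<1/12$, the induction closes. ∎

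By Lemma 1 and Eq. (10), the polymers meeting a run of length $x$ have total $e^{a+\xi}\nu$-mass at most $1/3+x/6$. Consequently the total mass is finite, and

$$\int\mathbf 1[X'\text{ meets }X]\,e^{a(X')+\xi(X')}d\nu(X')\le a(X).$$

This is the Kotecký–Preiss condition [19] for the measure $e^\xi\nu$, and hence also for $\mu$. Under this condition, Theorem 1 of Ueltschi [20] states that $Z\ne0$ and that

$$\ln Z=\sum_{k\ge1}\int\varphi(X_1,\dots,X_k)\prod_{j=1}^kd\mu(X_j)\tag{11}$$

converges absolutely. The symmetric coefficient $\varphi$ does not depend on $\mu$. It vanishes unless the polymers form a *cluster*, meaning that their intersection graph is connected. The same theorem gives

$$\sum_{k\ge1}k\int|\varphi(X_1,\dots,X_k)|\prod_{j=2}^ke^{\xi(X_j)}d\nu(X_j)\le e^{a(X_1)}.\tag{12}$$

Combining Eq. (12) with Lemma 1 and Eq. (10) at $x=0$, we have for every point $(i,y)$

$$\sum_{k\ge1}\int_{\text{clusters containing }(i,y)}|\varphi|\prod_{j=1}^ke^{\xi(X_j)}d\nu(X_j)\le\frac13.\tag{13}$$

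Let $Z_{AB}$ have insertions $A$ at $y=0$ and $B$ at $y=L$. The index $0$ means no insertion, and the index $e$ means $1-\delta_e$. Using the logarithms of Eq. (11), define

$$\Lambda_{AB}=\ln Z_{AB}+\ln Z_{00}-\ln Z_{A0}-\ln Z_{0B}.$$

**Lemma 2.** *We have $|\Lambda_{AB}|\le\frac43Ne^{-L/5}$. For edges $e,e'$, the ratios $Z_{e0}/Z_{00}$ and $Z_{0e}/Z_{00}$ have modulus at most $e^{2/3}$, and*

$$|\Lambda_{ee'}|\le\tfrac43,\qquad\sum_{e'}|\Lambda_{ee'}|\le3\Delta e^{-L/5}.$$

*Proof.* An insertion on $e=(ij)$ at $y=0$ changes only clusters containing $(i,0)$, and similarly at $y=L$. Equation (13) then gives the bounds on the ratios and on $|\Lambda_{ee'}|$.

A cluster cancels in $\Lambda_{AB}$ unless it reaches both time boundaries, which forces its total length to be at least $L$. Each remaining cluster contributes at most four times its $\nu$-weight. Summing Eq. (13) over the points $(i,0)$ gives the first claim.

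For the last claim, only one point $(i,0)$ is needed. A cluster with $r$ runs in total touches at most $\Delta r\le2\Delta e^{r/5}$ edges $e'$, and the factor $e^{r/5}$ is available in Eq. (13). ∎

## III. Dependence on annealing time

We consider the linear and exponential schedules of Ref. [5] and a logistic schedule. Each starts from $u$ and has duration $T$.

**Theorem 1.** *Let $q\ge10^4\Delta$. For every graph and all $T,\tau>0$, the following bounds hold.*

*(a) For $s=t/T$ with $0\le t\le T$,*

$$1-P_{\rm suc}\le\frac{CqM}{T^2}.$$

*(b) For $s=1-e^{-t/\tau}$ with $0\le t\le T$,*

$$1-P_{\rm suc}\le CM\left(\frac{\Delta}{q^4\tau^2}+qe^{-2T/\tau}+\frac{e^{-2\pi\tau}}q\right).$$

*(c) For $s=1/(1+e^{-t/\tau})$ with $|t|\le T/2$,*

$$1-P_{\rm suc}\le CM\left(qe^{-T/\tau}+\frac{e^{-2\pi\tau}}q\right).$$

Because $E_{\rm res}\le4M(1-P_{\rm suc})$, parts (a) and (b) give inverse-square bounds on the residual energy with polynomial prefactors. In (b), $T/\tau$ must be large enough for the second term to be negligible.

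Choosing $T=2\pi\tau^2$ in part (c) gives

$$1-P_{\rm suc}\le CqM\,e^{-\sqrt{2\pi T}}.\tag{14}$$

A failure probability $\eta$ is thus reached at $T=(2\pi)^{-1}\ln^2(CqM/\eta)$. The schedule uses no information about the graph other than its size.

By Theorem 3 below, the gap at the end of this run is at most $2qe^{-\sqrt{\pi T/2}}$. For large $T$ this is far smaller than $1/T$, so the usual adiabatic condition is violated. Success relies on the degeneracy of the solutions, as Ref. [5] anticipated.

The order in part (a) cannot be improved. For a single edge, the evolution stays in the plane spanned by $u$ and $Du$. In this plane $K$ has eigenvalues 0 and 2, and the gap never closes.

First-order adiabatic perturbation theory [21] gives a failure amplitude of modulus $|\kappa_1-e^{i\vartheta}\kappa_0|/T+O(T^{-2})$. Here $\vartheta$ is a phase, and $\kappa_s$ is the off-diagonal element of $dH/ds$ divided by the squared gap:

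$$\kappa_0=\frac{\sqrt{q-1}}{4q^3},\qquad\kappa_1=\frac{\sqrt{q-1}}4.$$

The failure probability $p$ is therefore of order $q/T^2$ at large $T$. For $M$ disjoint edges, $P_{\rm suc}=(1-p)^M$. The worst-case time scale of linear annealing is thus $\Theta(\sqrt{qM})$.

## IV. Time evolution in the complex plane

Introduce the variable $\alpha$ by $d\alpha=2q(1-s)dt$. The Schrödinger equation becomes

$$i\,\frac{d\psi}{d\alpha}=(K+\beta D)\psi,\qquad\alpha_0\le\alpha\le\alpha_1 .$$

Write the schedule as $s=S(\alpha)$. All three parts of Theorem 1 follow from one estimate.

**Theorem 2.** *Let $q\ge10^4\Delta$. Suppose that $1/(1-S)$ extends analytically to the half-strip $\alpha_0\le\operatorname{Re}z\le\alpha_1$, $\operatorname{Im}z\ge0$, where it is bounded and has nonnegative real part. Put*

$$\Gamma_0=\int_0^\infty|\beta(\alpha_0+iy)|e^{-y/5}dy,\qquad\Gamma_1=\int_0^\infty e^{-y-R(y)}dy,$$

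$$R(y)=\frac2q\int_0^y\operatorname{Re}\frac{dy'}{1-S(\alpha_1+iy')}.$$

*Then*

$$1-P_{\rm suc}\le CM\left(\Delta\Gamma_0^2+\frac{\Gamma_1^2}q\right),\qquad
E_{\rm res}\le CM\left(\Delta M\Gamma_0^2+\frac{\Gamma_1^2}q\right).\tag{15}$$

*Proof.* Since $\beta+2/q=(2/q)/(1-S)$, condition (4) holds throughout the half-strip. The propagator $U(z',z)$ is analytic, invertible and independent of the path. It is unitary when both endpoints are real.

For $z=x+iy$, define

$$\Psi_z=U(x,z)u,\qquad\Psi'_z=U(x,z)Du.$$

The downward path from $z$ to $x$ is an imaginary-time evolution. Hence $\|\Psi_z\|^2$ has the form (5) with $L=2y$. The function $b$ follows $\beta$ down the path and then follows its complex conjugate back up.

*Step 1: comparison with the true final state.* The component of $\Psi'_z$ orthogonal to $\Psi_z$ satisfies

$$\frac{\|\Psi_z'^\perp\|^2}{\|\Psi_z\|^2}
=\sum_{e,e'}\frac{Z_{ee'}Z_{00}-Z_{e0}Z_{0e'}}{Z_{00}^2}
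=\sum_{e,e'}\frac{Z_{e0}Z_{0e'}}{Z_{00}^2}\left(e^{\Lambda_{ee'}}-1\right).$$

We used the fact that a covariance is unchanged when both $\delta_e$ and $\delta_{e'}$ are replaced by their complements. By Lemma 2, this expression is at most $C\Delta Me^{-2y/5}$.

Now let $\chi(z)=U(\alpha_1,z)u$, so that $\chi(\alpha_0)$ is the true final state. Since $Ku=0$,

$$\chi(z)=U(\alpha_1,x)\Psi_z,\qquad\chi'(z)=i\beta(z)\,U(\alpha_1,x)\Psi_z'.$$

The factor $U(\alpha_1,x)$ is unitary. The ray of $\chi$ therefore moves with angular (Fubini–Study) speed at most $C\sqrt{\Delta M}\,|\beta(z)|e^{-y/5}$.

Move $z$ from $\alpha_0$ up to $\alpha_0+i\mathcal H$, and then across to $\alpha_1+i\mathcal H$. The horizontal part contributes $o(1)$ as $\mathcal H\to\infty$, because $\beta$ is bounded. Up to a phase, the true final state is thus within norm distance

$$C\sqrt{\Delta M}\,\Gamma_0+o(1)\tag{16}$$

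of the normalized vector $\Psi$ proportional to $\Psi_{\alpha_1+i\mathcal H}$.

*Step 2: monochromatic edges in $\Psi$.* Let $p_e=\langle\Psi|\delta_e|\Psi\rangle$. Inserting $1-\lambda\delta_e$ at the midpoint $y=\mathcal H$ of the path integral multiplies $Z$ by $1-\lambda p_e$.

The polymer measure becomes $\mu+\lambda\mu'$, which is still dominated by $\nu$. Replace one factor at a time in Eq. (11) and use Eq. (12). The change in $\ln Z$ is at most $\lambda\int e^ad|\mu'|$. Letting $\lambda\to0$ gives

$$p_e\le\int e^a\,d|\mu'|.$$

Only polymers containing the link $IJ$ of $e$ through the midpoint contribute to $\mu'$. Put this link first in the order used in Eq. (6). It then never belongs to $\mathrm{ext}(t)$, so only trees containing it depend on $\lambda$. In the bound (7), its factor $2/q$ is replaced by $\hat m/q$, where

$$\hat m=\exp\left[-\int_{I\cap J}(\operatorname{Re}b+2/q)\right].$$

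In deriving Eq. (9), we may choose $\mathcal T$ to contain $IJ$. Cutting $\mathcal T$ at this link leaves two polymers, and Lemma 1 applies to each. Hence

$$p_e\le\frac1{4d}\cdot\frac1{144}\iint\hat m\,e^{-(|I|+|J|)/2}\,dI\,dJ,$$

where both segments contain the midpoint.

The integral factorizes over the two sides of the midpoint. If $I$ and $J$ extend by $x$ and $x'$ on one side, that side contributes at most

$$\int_0^\infty\!\!\int_0^\infty e^{-(x+x')/2-R(\min(x,x'))}dx\,dx'+o(1)=4\Gamma_1+o(1).$$

The $o(1)$ term accounts for segments that reach the time boundary. Thus

$$p_e\le C\Gamma_1^2/q+o(1).\tag{17}$$

In $\Psi$, both $\langle D\rangle$ and the probability of $D>0$ are at most $\sum_ep_e$. Apply the triangle inequality with Eq. (16), once to the projector onto $D>0$ and once to $D^{1/2}$, whose norm is at most $\sqrt M$. Letting $\mathcal H\to\infty$ proves Eq. (15). ∎

*Proof of Theorem 1.* (a) Here $\alpha=-qT(1-s)^2$, so $1-S=(-z/qT)^{1/2}$ and $\alpha_0=-qT$. The hypotheses of Theorem 2 hold for every $\alpha_1<0$. At the start,

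$$|\beta(\alpha_0+iy)|=\frac2q\left|\left(1-\frac{iy}{qT}\right)^{-1/2}-1\right|\le\frac y{q^2T},$$

so $\Gamma_0\le25/(q^2T)$. As $\alpha_1\to0$, we have $R(y)\to\sqrt{8Ty/q}$. Dominated convergence gives $\lim\Gamma_1\le q/(4T)$. The final state is continuous in $\alpha_1$, so Eq. (15) proves (a).

(b) Here $1-S=-z/(2q\tau)$, with $\alpha_0=-2q\tau$, $\alpha_1=-2q\tau\epsilon$ and $\epsilon=e^{-T/\tau}$. As before, $\Gamma_0\le25/(q^2\tau)$. Direct integration gives

$$R(y)=4\tau\arctan\frac y{2q\tau\epsilon}\ \ge\ \pi\tau\min\left(\frac y{2q\tau\epsilon},1\right).\tag{18}$$

Hence $\Gamma_1\le q\epsilon+e^{-\pi\tau}$, which proves (b).

(c) Here $S=e^{z/(2q\tau)}$, and $s$ runs from $\epsilon$ to $1-\epsilon$, with $\epsilon=1/(1+e^{T/2\tau})$. On the half-strip $|S|\le1-\epsilon$, so the hypotheses hold. On its left side $|S|=\epsilon\le1/2$, so $\Gamma_0\le20\epsilon/q$.

On its right side, $S=(1-\epsilon)e^{i\theta}$ with $\theta=y/(2q\tau)$. There $\operatorname{Re}(1-S)\ge\epsilon$ and $|1-S|^2\le\epsilon^2+\theta^2$. Therefore $R(y)$ is at least the expression in Eq. (18), and again $\Gamma_1\le q\epsilon+e^{-\pi\tau}$. Since $\epsilon^2\le e^{-T/\tau}$, part (c) follows. ∎

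## V. Energy gap and the number of colors

For $s<1$, the Perron–Frobenius theorem gives a unique positive ground state $\psi$, which is invariant under permutations of the colors. Let $\gamma$ be the gap of $K+\beta D$. The gap of $H(s)$ is then $g(s)=2q(1-s)\gamma$.

Put $W=\sum_iP_i=N-K$. For a real function $f$ of the coloring, the trial state $(f-\langle f\rangle)\psi$ gives, in the orthonormal basis of colorings,

$$\gamma\operatorname{Var}f\le\frac12\sum_{c,c'}W_{cc'}[f(c)-f(c')]^2\psi(c)\psi(c').\tag{19}$$

**Theorem 3.** *If $q\ge10^4\Delta$, then for every graph and every $0\le s<1$,*

$$\tfrac25\,q(1-s)\le g(s)\le2q(1-s).$$

*Proof.* For the upper bound, take $f=\mathbf 1[c_i=1]$, whose variance is $(q-1)/q^2$. The part of $\psi$ with any given color at node $i$ has squared norm $1/q$. By the Cauchy–Schwarz inequality, the right side of Eq. (19) is at most $(q-1)/q^2$. Hence $\gamma\le1$.

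For the lower bound, let $E_0$ be the lowest eigenvalue of $K+\beta D$, and put $\mathcal G=e^{-L(K+\beta D-E_0)}$. Let $h=\prod_i\mathbf 1[c_i\ne k_i]$ for some colors $k_i$. Lemma 2 with $b=\beta$ gives, as $L\to\infty$,

$$\langle h|\mathcal G|h\rangle\langle u|\mathcal G|u\rangle-\langle h|\mathcal G|u\rangle^2=O(e^{-L/5}).$$

Expand $h$ and $u$ in a real orthonormal eigenbasis with excitation energies $\varepsilon_0=0$, $\varepsilon_1=\gamma$, and so on. The left side becomes

$$\sum_{j<k}e^{-L(\varepsilon_j+\varepsilon_k)}(h_ju_k-h_ku_j)^2\ \ge\ e^{-\gamma L}(h_0u_1-h_1u_0)^2.$$

The functions $h$ span the Hilbert space, and $u_0\ne0$. The last bracket is therefore nonzero for some $h$, which forces $\gamma\ge1/5$. ∎

The fully connected driver matters here. Consider instead the nearest-neighbor ring driver of Ref. [5], with $G$ a triangle and any $q\ge4$. A hop between proper colorings preserves the cyclic order of the three colors, and a reflection of the ring exchanges the two orders. The lowest level is thus degenerate at first order in $1-s$, so $g(s)=O((1-s)^2)$.

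We next show that the linear dependence on $\Delta$ in Theorem 3 is necessary.

**Theorem 4.** *Fix $\rho>\sqrt2-1$. Let $q$ be even and sufficiently large, and let $\Delta=\lceil\rho q\rceil$. There are arbitrarily large bipartite graphs of maximum degree at most $\Delta$ for which*

$$g(s)\le C'(1-s)/N\qquad(s_0\le s<1),$$

*where $C'$ and $s_0<1$ do not depend on $N$.*

*Proof.* Take $n$ left nodes and $n$ right nodes, so that $N=2n$. Join them by $\Delta$ independent uniformly random perfect matchings, merging repeated edges. Below, $o(1)$ refers to $n\to\infty$ followed by $q\to\infty$.

*Step 1: counting free colors.* Split the colors into halves $Q_1$ and $Q_2$. Call a color *free* at a node if no neighbor has it. For any coloring, proper or not, let $A_{jk}$ count the pairs consisting of a left node colored in $Q_j$ and a color in $Q_k$ that is free at it. Its mean over graphs is

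$$n_j\sum_{l\in Q_k}(1-p_l)^\Delta.\tag{20}$$

Here $n_j$ is the number of left nodes colored in $Q_j$, and $p_l$ is the fraction of right nodes with color $l$.

Exchanging two partners in a matching changes $A_{jk}$ by at most 2. By Azuma's inequality, a deviation greater than $nq^{2/3}$ has probability at most $2\exp[-nq^{4/3}/(8\Delta)]$. For large $q$, this survives a union bound over all $q^{2n}$ colorings, both sides and all $j,k$. Fix a graph for which none of these deviations occurs.

*Step 2: a trial state with broken color symmetry.* For a small fixed $\zeta>0$, put

$$\pi_{1,2}=\tfrac12(1\pm\zeta),\qquad v_{1,2}=\tfrac12e^{-\rho(1\mp\zeta)}.$$

Let $\Omega_{m,m'}$ be the set of proper colorings with $m$ left nodes colored in $Q_1$ and $m'$ right nodes colored in $Q_2$. It is nonempty, since the two sides can use disjoint pairs of colors. Let $|m,m'\rangle$ be its normalized uniform superposition.

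Restrict $m$ and $m'$ to $[n\pi_1,n\pi_1+\sqrt n]$. Convexity in Eq. (20) gives $A_{jk}/q\ge n[\pi_jv_k-o(1)]$ throughout $\Omega_{m,m'}$.

Consider the part of $W$ acting on left nodes. Its diagonal element in $|m,m'\rangle$ is the average of $(A_{11}+A_{22})/q$. Its element between $m$ and $m+1$ is the geometric mean of two averages: that of $A_{21}/q$ over $\Omega_{m,m'}$ and that of $A_{12}/q$ over $\Omega_{m+1,m'}$. The right nodes behave in the same way, with $Q_1$ and $Q_2$ exchanged.

The equal superposition of the states $|m,m'\rangle$ therefore has $D=0$ and

$$\frac{\langle W\rangle}N\ge\left(\sqrt{\pi_1v_1}+\sqrt{\pi_2v_2}\right)^2-o(1)=e^{-\rho}\Phi-o(1),\tag{21}$$

where

$$\Phi=\tfrac12\left(\cosh\rho\zeta+\zeta\sinh\rho\zeta+\sqrt{1-\zeta^2}\right)=1+\tfrac14(\rho^2+2\rho-1)\zeta^2+O(\zeta^4).$$

Because $\rho>\sqrt2-1$, we can choose $\zeta$ so that $\Phi>1$. By the variational principle, the ground state also satisfies Eq. (21) and has $\langle D\rangle\le N/\beta$.

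*Step 3: a gap would prevent this.* Let $\Pi_i$ project onto colorings with no monochromatic edge at $i$, and let $\phi_i$ be the fraction of colors free at $i$. When the other colors are fixed, $\Pi_iP_i\Pi_i$ has norm $\phi_i$. Hence

$$\|P_i\psi\|\le\langle\phi_i\rangle^{1/2}+\|(1-\Pi_i)\psi\|.$$

Since $\sum_i(1-\Pi_i)\le2D$, Minkowski's inequality gives

$$\langle W\rangle^{1/2}\le\Big\langle\sum_i\phi_i\Big\rangle^{1/2}+(2N/\beta)^{1/2}.\tag{22}$$

Color symmetry implies $\langle p_l\rangle=1/q$. Equation (19) with $f=np_l$ gives $\operatorname{Var}p_l\le2/(\gamma N)$. The same holds for the color fractions on the left side. The function $(1-p)^\Delta$ has Lipschitz constant $\Delta$, so Step 1 yields

$$\frac1N\Big\langle\sum_i\phi_i\Big\rangle\le e^{-\rho}+o(1)+\Delta\sqrt{\frac2{\gamma N}}.\tag{23}$$

For large $q$, $n$ and $\beta$, Eqs. (21)–(23) force $\Delta\sqrt{2/(\gamma N)}$ to exceed a positive number that depends only on $\rho$. Thus $\gamma=O(\Delta^2/N)$ for all $\beta$ above a threshold that is independent of $N$. ∎

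Classical single-site recoloring mixes rapidly whenever $q>2\Delta$ [22]. Theorem 4 shows that the quantum gap can vanish with system size even in part of that regime. It does not imply that CQA fails there, since the competing states may all lead to proper colorings.

## VI. Conclusions

CQA with the fully connected $XY$ driver colors every graph with $q\ge10^4\Delta$ in time $O(\log^2qM)$ under a logistic schedule. Under the linear schedule, the worst-case time scale is $\Theta(\sqrt{qM})$. The inverse-square decay seen numerically in Ref. [5] holds in this regime as an upper bound for graphs of any size. The benefit of degeneracy also takes a precise form: the annealing time can be far shorter than the inverse of the smallest gap encountered.

The gap equals $q(1-s)$ up to constant factors. For large degree, the smallest ratio $q/\Delta$ above which a size-independent bound of this form always holds lies between $1+\sqrt2$ and $10^4$. We have not determined this ratio. It also remains open whether CQA succeeds in polynomial time for all $q\ge\Delta+1$, or with the ring driver.
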